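\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Os}{\mathcal{O}^*}
\newcommand{\mm}{\operatorname{mm}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\smw}{\operatorname{smw}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\title{Between Treewidth and Clique-width: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S\ae{}ther and Telle introduced sm-width, a parameter between treewidth and clique-width, and proved that it makes {\sc MaxCut}, {\sc Hamiltonian Cycle}, {\sc Graph Coloring} and {\sc Edge Dominating Set} fixed parameter tractable. We give a short proof of their theorem. Besides standard facts on matchings and flows, it uses only that a split of a graph can be found in polynomial time.

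All of their running times are matched or improved. In particular, for a graph of sm-width $k$ we find a decomposition of sm-width at most $9k$ in time $\Os(8^k)$, where the original algorithm gives sm-width $O(k^2)$.
\end{abstract}

\section{Introduction}

Treewidth and clique-width part ways on {\sc MaxCut}, {\sc Hamiltonian Cycle}, {\sc Graph Coloring} and {\sc Edge Dominating Set}. These problems are fixed parameter tractable (FPT) by the first parameter, while Fomin et al.\ \cite{FGLS10,FGLS14} proved them W[1]-hard by the second. Building on the maximum matching width of Vatshelle \cite{V}, S\ae{}ther and Telle \cite{ST} defined an intermediate parameter, split-matching-width or sm-width, by which all four problems remain FPT. The purpose of this paper is a simpler proof of that result, in the following form.

\begin{theorem}\label{thm:main}
Let $k\ge 1$.
\begin{enumerate}
\item[(a)] Given a graph of sm-width $k$, a branch decomposition of sm-width at most $9k$ can be computed in time $\Os(8^k)$.
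\item[(b)] Given a graph and a branch decomposition of sm-width at most $k$, {\sc MaxCut}, {\sc Hamiltonian Cycle}, {\sc Graph Coloring} and {\sc Edge Dominating Set} can be solved in time $\Os(8^k)$, $\Os(2^{24k^2})$, $\Os(k^{5k})$ and $\Os(3^{3k})$, respectively.
\end{enumerate}
Hence all four problems are FPT parameterized by sm-width.
\end{theorem}

The bounds of \cite{ST} are the same, except that they have sm-width $O(k^2)$ in (a), and time $\Os(3^{5k})$ for {\sc Edge Dominating Set} in (b).

We first recall how the earlier proofs go. For (a), S\ae{}ther and Telle prove that the matching function is submodular and run the algorithm of Oum and Seymour \cite{OS} on the prime graphs of a split decomposition. They then repair the output, using a series of lemmas on \emph{heavy pairs}, which are adjacent vertices of a prime graph that both represent many vertices. The closest later work is by S\ae{}ther \cite{S}, who obtained a constant approximation factor; his argument gives the factor $18$ in time $\Os(2^{18k})$. It also relies on submodularity, on the Oum--Seymour algorithm and on the structure of heavy pairs. In addition, he used representative sets in matroids to improve the bound for {\sc Hamiltonian Cycle} to $\Os(2^{O(k)})$, an improvement that we do not reprove. For the other three problems he uses the algorithms of \cite{ST}.

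In Section~\ref{sec:approx} we prove (a) with two lemmas, and need neither heavy pairs, submodularity nor the Oum--Seymour algorithm. The first lemma is a weighted form of a lemma of S\ae{}ther \cite{S}, which says that a prime graph inherits a decomposition at the loss of a factor $3$. The second follows the top-down scheme of Robertson and Seymour \cite{RS}, also used in \cite{OS}. The new point is to run this scheme on weighted vertex covers from which vertices of large weight are banned. Such vertices then need no further attention.

In Section~\ref{sec:dp} we prove (b). We keep from \cite{ST} the idea of storing a small preserving set of certificates at each node, and our {\sc MaxCut} algorithm is essentially theirs. Most of the work in \cite{ST} lies in joining certificates for the other three problems, and this is what we simplify. For {\sc Hamiltonian Cycle} we classify paths by the neighborhoods of their ends, as in \cite{ST}, but add one edge at a time, as is done for clique-width \cite{EGW,BKK}. For {\sc Graph Coloring} we use partitions of vertex covers and bipartite matching, as in \cite{ST}, but one exchange lemma replaces the separate arguments for trimming and for three kinds of join. For {\sc Edge Dominating Set} we use its known connection to vertex covers and matchings \cite{F,RB} to make the certificates plain vertex sets, which are joined by taking unions. Section~\ref{sec:conclusion} concludes.

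\section{Preliminaries}

Graphs are finite and simple, the input graph $G$ has $n$ vertices, and $\Os$ hides factors polynomial in $n$. We write $\nu(G)$ for the size of a maximum matching. For a vertex set $A$ we write $\ol A$ for its complement and $N(A)$ for the set of vertices of $\ol A$ with a neighbor in $A$. The \emph{frontier} of $A$ is $F(A)=N(\ol A)\subseteq A$.

A \emph{cover} of $A$, or of the cut $(A,\ol A)$, is a vertex set meeting every edge between $A$ and $\ol A$. By K\"onig's theorem, the least size of a cover equals the largest size $\mm(A)$ of a matching of such edges, and a least cover can be found in polynomial time.

We call $A$, and the cut $(A,\ol A)$, \emph{uniform} if every vertex of $F(A)$ is adjacent to every vertex of $N(A)$. A cut is \emph{trivial} if one side is a single vertex. Trivial cuts are uniform. A \emph{split} is a uniform cut with at least two vertices on each side, and a graph with no split is \emph{prime}. Cunningham \cite{C} showed that in polynomial time one can find a split of a connected graph or conclude that it is prime.

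\begin{observation}\label{obs}
If two disjoint uniform sets $P$ and $Q$ are joined by an edge, then every vertex of $F(P)$ is adjacent to every vertex of $F(Q)$.
\end{observation}
\begin{proof}
The end of the edge in $Q$ lies in $N(P)$, so it is adjacent to all of $F(P)$. Thus $F(P)\subseteq N(Q)$, and $Q$ is uniform.
\end{proof}

A \emph{branch decomposition} of $G$ is a tree $T$ whose leaves are the vertices of $G$ and whose inner nodes have degree three; nodes of degree two are always suppressed. Removing an edge of $T$ divides the leaves into two sides, and the cuts so obtained are the \emph{cuts of $T$}. Removing an inner node divides the leaves into three \emph{branches}.

Following \cite{ST}, let $\sm(A)=1$ if $(A,\ol A)$ is a split, and $\sm(A)=\mm(A)$ otherwise. The \emph{sm-width} of $T$ is the largest value of $\sm$ on its cuts, and $\smw(G)$ is the least sm-width of a branch decomposition of $G$. So for $k\geq 1$,
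\[
\sm(A)\le k \iff A \text{ is uniform or has a cover of size at most } k .
\]

We assume that $G$ is connected and that $n\ge 3$. Nothing is lost: a decomposition restricts to each component, and decompositions of the components can be linked, in both cases without increasing the width.

\section{Computing an approximate sm-width decomposition}\label{sec:approx}

The proof of Theorem~\ref{thm:main}(a) has three steps.
\begin{enumerate}
\item Show that a prime quotient of $G$ has a decomposition whose non-trivial cuts have covers of small weight.
\item Find such a decomposition, up to a factor $3$.
\item Reduce to prime quotients by cutting along splits.
\end{enumerate}

Let $\cP$ be a partition of $V(G)$ into at least three non-empty uniform sets. Its \emph{quotient} is the connected graph $H$ on $\cP$ in which two parts are adjacent if an edge of $G$ joins them. By Observation~\ref{obs}, the edges between adjacent parts $P$ and $Q$ are exactly the pairs in $F(P)\times F(Q)$. A cut $(X,\ol X)$ of $H$ \emph{lifts} to the cut $(\bigcup X,\bigcup \ol X)$ of $G$. This description of the edges shows that a uniform cut lifts to a uniform cut. It also shows that if $C$ covers $X$ in $H$, then $\bigcup_{P\in C}F(P)$ covers the lifted cut.

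Give each part the positive weight
\[
w(P)=\lceil |F(P)|/3\rceil .
\]
A cover of weight $m$ in $H$ thus lifts to a cover of size at most $3m$ in $G$.

\begin{lemma}\label{lem:round}
If $\smw(G)\le k$ and the quotient $H$ is prime, then $H$ has a branch decomposition in which every non-trivial cut has a cover of weight at most~$k$.
\end{lemma}
\begin{proof}
Let $T$ be a branch decomposition of $G$ of sm-width at most $k$. We choose a leaf $\ell_P$ for each part $P$. If $F(P)$ is a single vertex, let $\ell_P$ be that leaf of $T$. Otherwise, some edge $e_P$ of $T$ has at least a third of $F(P)$ on each side. If not, direct every edge to the side holding more than two thirds, and take a sink. It is not a leaf, as $|F(P)|\ge 2$, so $F(P)$ is divided among three branches that each hold less than a third, which is impossible. Subdivide $e_P$ and attach a new leaf $\ell_P$ to the new node. The subtree spanned by the leaves $\ell_P$ is a branch decomposition of $H$.

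A non-trivial cut $(X,\ol X)$ of this decomposition comes from a segment of an edge of $T$. Let $(A,\ol A)$ be the cut of that edge in $T$, with $A$ on the side of $X$. For $P\in X$, the set $A$ contains either $F(P)$ or one side of $e_P$. Hence $P'=F(P)\cap A$ has at least $w(P)$ vertices. Likewise, for $Q\in\ol X$, the set $Q'=F(Q)\cap\ol A$ has at least $w(Q)$ vertices. All edges between $P'$ and $Q'$ are present if $P$ and $Q$ are adjacent, and none are present otherwise.

Picking one vertex from each of these sets gives an induced copy of the cut $(X,\ol X)$ inside the cut $(A,\ol A)$. So if $A$ were uniform, $(X,\ol X)$ would be a split of $H$. Therefore $A$ has a cover $D$ of size at most $k$. Let
\[
C=\{P\in\cP: |D\cap F(P)|\ge w(P)\}.
\]
Then $w(C)\le |D|\le k$. If $P\in X$ is adjacent to $Q\in\ol X$, then $D$ contains all of $P'$ or all of $Q'$. So $C$ covers $X$.
\end{proof}

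\begin{lemma}\label{lem:greedy}
Let $H$ be a graph on at least four vertices with positive integer weights $w$. Suppose that $H$ has a branch decomposition $T$ in which every non-trivial cut has a cover of weight at most $k$. Given $H$, $w$ and $k$, we can find in time $\Os(8^k)$ one in which every non-trivial cut has a cover of weight at most $3k$.
\end{lemma}
\begin{proof}
Let $\tau(A)$ be the least weight of a cover of $A$ that \emph{uses only vertices of weight at most $k$}, or $\infty$ if there is none. The non-trivial cuts of $T$ have $\tau\le k$.

For disjoint sets $S$ and $S'$, we can minimize $\tau(X)$ subject to $S\subseteq X\subseteq \ol{S'}$ by a maximum flow computation, with infinite capacity on the banned vertices. Indeed, a cover of such an $X$ meets all $S$--$S'$ paths. Conversely, a set $D$ meeting all these paths covers the set consisting of $S$ and the vertices reachable from $S\setminus D$ in $H-D$.

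We show how to divide any set $A$ with $|A|\ge 3$ and $\tau(A)\le 3k$ into two non-empty sets with $\tau\le 3k$. Doing this recursively from $A=V(H)$, and dividing sets of size two into singletons, gives the required decomposition.

Compute a cover $C$ attaining $\tau(A)$. Call a set $X$ \emph{balanced} if $\tau(X)\le k$, both $X$ and $\ol X$ meet $A$, and both $C\cap X$ and $C\setminus X$ have weight at most $2k$. If $X$ is balanced and $D$ attains $\tau(X)$, then $(C\cap X)\cup D$ covers $A\cap X$ and $(C\setminus X)\cup D$ covers $A\setminus X$, so we have our division. To search for $X$, try all of the at most $2^{3k}$ choices of $C\cap X$, together with a vertex of $A$ for each side, and minimize $\tau(X)$. It remains to prove that a balanced set exists.

Suppose not, and let $T_A$ be the subtree of $T$ spanned by $A$. Direct its leaf edges away from the leaves. Every other edge of $T_A$ has a non-trivial cut with both sides meeting $A$. One side must therefore hold more than $2k$ of the weight of $C$, and we direct the edge to that side. Let $z$ be a sink of $T_A$. It is an inner node of $T$. We claim that each branch $X$ at $z$ has $w(C\cap X)\le k$.
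\begin{itemize}
\item If $X$ is a single vertex, this holds because $C$ has no banned vertex.
\item If $|X|\ge2$ and $X$ meets $A$, its edge is in $T_A$ and points to $z$. So $w(C\setminus X)>2k$, while $w(C)\le 3k$.
\item If $|X|\ge 2$ and $X$ misses $A$, let $D$ attain $\tau(X)\le k$. Then $(C\setminus X)\cup D$ covers $A$, so $w(C\cap X)\le w(D)$ by the minimality of $C$.
\end{itemize}
Since $|A|\ge3$ and $|V(H)|\ge4$, some branch with at least two vertices meets $A$. Its edge points to $z$, so the other two branches together hold more than $2k$ of the weight of $C$. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose first that we know $k$. Given a partition $\cP$ as above, we compute a branch decomposition of its quotient $H$ whose cuts all lift to cuts with $\sm\le 9k$. The partition into singletons then gives the theorem.

Trivial cuts lift to uniform cuts, which settles the case $|\cP|=3$. If $H$ is prime and $|\cP|\ge4$, apply Lemmas~\ref{lem:round} and~\ref{lem:greedy}; the covers of weight at most $3k$ lift to covers of size at most $9k$. Otherwise find a split $(X,Y)$ of $H$. The sets $\bigcup X$ and $\bigcup Y$ are uniform, so we can recurse on the smaller partitions $X\cup\{\bigcup Y\}$ and $Y\cup\{\bigcup X\}$. Glue the two trees by identifying the leaves $\bigcup Y$ and $\bigcup X$. This creates no new lifted cuts. The positive quantity $|\cP|-2$ is the sum of its values in the two recursive calls, so there are $O(n)$ calls in all.

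If $k$ is unknown, try $k=1,2,\dots$ in turn. A run either fails to find a balanced set or returns a decomposition of sm-width at most $9k$, and the run with $k=\smw(G)$ does not fail.
\end{proof}

\section{Dynamic programming parameterized by sm-width}\label{sec:dp}

We now prove Theorem~\ref{thm:main}(b). Root the given decomposition by subdividing an edge, and identify each node with the set $A$ of leaves below it. Call $A$ \emph{light} if $\mm(A)\le k$, and in that case fix a cover $C(A)$ of size at most $k$. The root is light, with the empty cover. The other nodes are \emph{dense}, and they are uniform. For a light node $A$ we will use that
\begin{equation}\label{eq:sep}
\text{every edge not in $G[A\cup C(A)]$ has both ends in $\ol A\cup C(A)$.}
\end{equation}

For each problem we define \emph{witnesses}, which are the objects sought, and \emph{certificates} on a vertex set $A$. A witness $s$ restricts to a certificate $s|A$, which determines $s|B$ for all $B\subseteq A$. A set $S$ of certificates on $A$ is \emph{preserving} if for every witness $s$ there is a witness $s'$ with $s'|A\in S$ and $s'|\ol A=s|\ol A$.

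We compute preserving sets bottom-up. At a leaf we take all certificates, of which there are at most two. At the root, a preserving set contains a witness if one exists. Throughout, $A$ denotes an inner node with children $A_1,A_2$, whose preserving sets $S_1,S_2$ are known. Applying the definition twice, every witness $s$ yields a witness $s'$ with
\begin{equation}\label{eq:children}
s'|A_1\in S_1,\qquad s'|A_2\in S_2,\qquad s'|\ol A=s|\ol A .
\end{equation}
It remains to give, for each problem, a function {\sc Join} that computes a small preserving set for $A$.

\subsection{Maximum Cut}

\paragraph{The problem and the certificates.}
An edge is \emph{cut} by a vertex set $W$ if exactly one of its ends is in $W$. The witnesses are the sets cutting the most edges. The certificates on $A$ are its subsets, and $W|A=W\cap A$.

\paragraph{The Join function.}
The \emph{candidates} are the sets $X_1\cup X_2$ with $X_i\in S_i$. They form a preserving set by \eqref{eq:children}. For each of the following \emph{tests}, keep one candidate of highest score among those that pass it, if any do.
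\begin{itemize}
\item If $A$ is light, with $C=C(A)$, a test is a set $J\subseteq C$. A candidate $X$ passes if $X\cap C=J\cap A$. Its score is the number of edges of $G[A\cup C]$ cut by $X\cup J$.
\item If $A$ is dense, a test is a number $j\in\{0,\dots,n\}$. A candidate $X$ passes if $|X\cap F(A)|=j$. Its score is the number of edges of $G[A]$ cut by $X$.
\end{itemize}

\begin{lemma}
The kept sets are preserving, and {\sc MaxCut} is solved in time $\Os(8^k)$.
\end{lemma}
\begin{proof}
Let $W$ be a witness such that $W\cap A$ is a candidate. Replace $W\cap A$ by the set kept for the test $J=W\cap C$, or $j=|W\cap F(A)|$. The score does not decrease, and the number of other edges that are cut does not change. For light $A$ this follows from \eqref{eq:sep}. For dense $A$ it holds because all edges between $F(A)$ and $N(A)$ are present. So the result is a witness.

There are $\Os(2^k)$ tests, and hence $\Os(2^k)$ kept sets, at each node. Thus each test is applied to $\Os(4^k)$ candidates.
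\end{proof}

\subsection{Hamiltonian Cycle}

\paragraph{The problem and the certificates.}
The witnesses are the Hamiltonian cycles, and $s|A$ is the subgraph of $s$ induced by $A$. For $A\neq V(G)$ this is a \emph{path system} on $A$, that is, a spanning subgraph of $G[A]$ whose components are paths. Every path has two ends, so a one-vertex path counts twice as an end.

The \emph{type} of a vertex $v\in A_i$ is the pair $(i,N(v)\setminus A_i)$. The \emph{signature} of a path system on $A$ is the multiset that records, for each path, the unordered pair of the types of its ends. A \emph{completion} of a path system $x$ on $A$ is a Hamiltonian cycle that contains $x$ and has no further edge inside $A_1$ or inside $A_2$.

\begin{lemma}\label{lem:signature}
If path systems $x$ and $y$ on $A$ have the same signature and $x$ has a completion $s$, then $y$ has a completion $s'$ with $s'|\ol A=s|\ol A$.
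\end{lemma}
\begin{proof}
The cycle $s$ visits the paths of $x$ and the vertices of $\ol A$ in some cyclic order. Replace each path of $x$ by the corresponding path of $y$, oriented so that the types of the ends agree. An edge leaving $A_i$ remains an edge when its end in $A_i$ is replaced by a vertex of the same type. Apply this first for $i=1$ and then for $i=2$. It follows that consecutive vertices in the new cyclic order of $V(G)$ are adjacent, and this cycle is $s'$.
\end{proof}

\paragraph{The Join function.}
Call a path system on $A$ \emph{viable} if every end has a neighbor outside the child containing it, and each light child contains at most $2k$ ends. To \emph{prune} a family of path systems, discard those that are not viable and keep one of each remaining signature.

Let $L_0$ be the pruned family of all $x_1\cup x_2$ with $x_i\in S_i$. Let $L_{j+1}$ be the pruned family of all path systems obtained from a member of $L_j$ by adding one edge between $A_1$ and $A_2$. Members of $L_j$ have $j$ such edges, so $L_n$ is empty. Return $L=L_0\cup\dots\cup L_{n-1}$. At the root, answer yes if $L$ contains a Hamiltonian path whose ends are adjacent.

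\begin{lemma}
The family $L$ is preserving for $A\ne V(G)$, the answer at the root is correct, and the total time is $\Os(2^{24k^2})$.
\end{lemma}
\begin{proof}
A path system with a completion is viable. Indeed, each of its ends in $A_i$ has its own edge of the cycle leaving $A_i$, and for light $A_i$ at most $2k$ edges of the cycle meet $C(A_i)$.

Let $s$ be a witness. By \eqref{eq:children} and Lemma~\ref{lem:signature}, some member of $L_0$ has a completion that agrees with $s$ on $\ol A$. Take $j$ largest such that some $x\in L_j$ has such a completion $s'$. If $s'$ has an edge $e\notin x$ between $A_1$ and $A_2$, then $x+e$ is not a path system, since otherwise Lemma~\ref{lem:signature} would contradict the choice of $j$. So $x+e$ is the whole cycle $s'$. For $A\neq V(G)$ this is impossible, and hence $x=s'|A$. At the root such an edge $e$ must exist, and $x$ is a Hamiltonian path with adjacent ends.

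We count the signatures of viable systems. In a dense child, all ends have the same type. A light child has at most $k+2^k\le2^{k+1}$ types, because a vertex outside $C(A_i)$ has all its neighbors across the cut in $C(A_i)$. So at most $q=2^{k+2}$ types occur. At most $2k$ paths have an end in a light child, whether one or both children are light, and these paths contribute at most $q^{4k}\le 2^{12k^2}$ possibilities. The other paths have one of at most three pairs of types and contribute at most $(n+1)^3$ possibilities. Thus $|L|=\Os(2^{12k^2})$ at every node. Pruning is done by sorting, and the time is dominated by the $\Os(2^{24k^2})$ pairs $x_1,x_2$.
\end{proof}

\subsection{Graph Coloring}

\paragraph{The problem and the certificates.}
It suffices to decide, for each $t\le n$, whether $G$ has a proper coloring with colors $1,\dots,t$. The certificates on $A$ are the partitions of $A$ into at most $t$ independent sets, that is, proper colorings up to renaming of colors. The witnesses are the certificates on $V(G)$, with the obvious restriction.

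Let $\cA$ be either $\{A\}$ or $\{A_1,A_2\}$, and let $Z$ be the union of the covers $C(B)$ of the light members $B\in\cA$. A \emph{pattern} $p$ for $\cA$ gives a color $p(z)$ to each $z\in Z$ and a set of colors $p(B)$ to each dense member $B$. The pattern of a coloring $\varphi$ of $G$ has $p(z)=\varphi(z)$ and $p(B)=\varphi(F(B))$. For $B\in\cA$, a proper coloring $x$ of $G[B]$ \emph{fits} $p$ if
\begin{enumerate}
\item[(i)] $x(z)=p(z)$ for all $z\in Z\cap B$,
\item[(ii)] $x(u)\ne p(z)$ whenever $u\in B$ is adjacent to $z\in Z\setminus B$, and
\item[(iii)] $x(F(B))\subseteq p(B)$ if $B$ is dense.
\end{enumerate}
The restrictions of a proper coloring of $G$ fit its own pattern. The conditions merely give each vertex a list of permitted colors. Hence one bipartite matching between classes and colors finds, if possible, distinct colors for the classes of a certificate so that it fits $p$.

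\begin{lemma}\label{lem:fit}
Let $\varphi$ be a proper coloring of $G$ with pattern $p$ for $\cA$. Recolor each $B\in\cA$ by any coloring that fits $p$. Then the resulting coloring $\psi$ is proper.
\end{lemma}
\begin{proof}
By (i), $\psi$ agrees with $\varphi$ on $Z$. We only need to check an edge $uv$ with $u\in B\in\cA$ and $v\notin B$. If $v\in Z$, use (ii). If $u\in Z$, then either $v$ lies in the other member of $\cA$, where (ii) applies, or both ends keep their colors.

Suppose neither end is in $Z$. Then $B$ is dense, and by (iii) we have $\psi(u)=\varphi(u')$ for some $u'\in F(B)$. Let $B'$ be the member of $\cA$ containing $v$, which is then also dense, or let $B'=\{v\}$ if there is none. In both cases $B'$ is uniform and $\psi(v)=\varphi(v')$ for some $v'\in F(B')$. By Observation~\ref{obs}, $u'v'$ is an edge, so $\psi(u)\ne\psi(v)$.
\end{proof}

\paragraph{The Join function.}
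List the patterns up to renaming of colors. For all $x_1\in S_1$, $x_2\in S_2$ and every pattern for $\{A_1,A_2\}$, try to color $x_1$ and $x_2$ so that both fit. If this succeeds and the union is proper, its partition is a candidate. Then, for every pattern for $\{A\}$, keep one candidate that can be colored to fit it, if there is one.

\begin{lemma}
The kept partitions are preserving, and {\sc Graph Coloring} is solved in time $\Os(k^{5k})$.
\end{lemma}
\begin{proof}
Take a witness as in \eqref{eq:children}, and color it so that its pattern for $\{A_1,A_2\}$ is on the list. Its two restrictions can be colored to fit this pattern. By Lemma~\ref{lem:fit}, whichever fitting colorings the algorithm finds, they form a witness together with the old colors on $\ol A$. So the candidates are preserving. The same argument with $\cA=\{A\}$ shows that the kept candidates are preserving.

Up to renaming, a pattern is determined by three things: the partition of $Z$ by color; for each class, the sets $p(B)$ that contain its color; and the number of other colors in each non-empty combination of the sets $p(B)$. An $m$-element set has at most $m!$ partitions. So $\{A\}$ has at most $\max\{k!,n+1\}$ patterns, and $\{A_1,A_2\}$ has at most
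\[
\max\{(2k)!,\ k!\,2^k(n+1),\ (n+1)^3\}=\Os((2k)!).
\]
Thus $\Os(k!)$ partitions are kept at each node, and the time is $\Os((k!)^3(2k)!)$. This is $\Os(k^{5k})$, since $(2k)!\le 4^k(k!)^2$ and $k!\le ek(k/e)^k$.
\end{proof}

\subsection{Edge Dominating Set}

\paragraph{The problem and the certificates.}
We seek a smallest set of edges whose ends meet every edge of $G$. The following known reformulation (cf.\ \cite{F,RB}) turns this into a problem about vertex sets.

\begin{lemma}
The least size of an edge dominating set is
$n-\max_I\bigl(|I|+\nu(G-I)\bigr)$, where $I$ ranges over the independent sets of $G$.
\end{lemma}
\begin{proof}
Let $E'$ be edge dominating. The set $I$ of vertices it misses is independent. The graph $(\ol I,E')$ has at least $n-|I|-|E'|$ components, each containing an edge, so $\nu(G-I)\ge n-|I|-|E'|$. Conversely, let $I$ be independent and let $M$ be a maximum matching of $G-I$. Adding one edge at each unmatched vertex of $\ol I$ gives an edge dominating set of size at most $|M|+(n-|I|-2|M|)$.
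\end{proof}

The witnesses are the independent sets attaining this maximum. The certificates on $A$ are its independent subsets, and $I|A=I\cap A$.

\paragraph{The Join function.}
The candidates are the independent sets $X_1\cup X_2$ with $X_i\in S_i$, and they are preserving by \eqref{eq:children}. As for {\sc MaxCut}, keep for each test one candidate of highest score among those that pass it.
\begin{itemize}
\item If $A$ is light, with $C=C(A)$, a test is a pair of disjoint sets $J,U\subseteq C$. A candidate $X$ passes if $X\cap C=J\cap A$ and $X\cup J$ is independent. Its score is $|X|+\nu\bigl(G[A\cup C]-(X\cup J\cup U)\bigr)$.
\item If $A$ is dense, a test is a number $j\in\{0,\dots,n\}$ and a bit. A candidate $X$ passes if the bit correctly tells whether $X$ meets $F(A)$. Its score is $|X|+\nu(G_j-X)$, where $G_j$ is $G[A]$ with $j$ new vertices, each adjacent to exactly $F(A)$.
\end{itemize}

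\begin{lemma}
The kept sets are preserving, and {\sc Edge Dominating Set} is solved in time $\Os(3^{3k})$.
\end{lemma}
\begin{proof}
Let $I$ be a witness such that $I\cap A$ is a candidate, and let $M$ be a maximum matching of $G-I$. We choose a test and a subset $M_0\subseteq M$.

If $A$ is light, let $M_0$ consist of the edges of $M$ not in $G[A\cup C]$. Let $J=I\cap C$, and let $U$ be the set of vertices of $C$ matched by $M_0$. If $A$ is dense, let $M_0$ consist of the edges of $M$ inside $\ol A$. Let $Y$ be the set of vertices of $\ol A$ that $M$ matches into $A$, let $j=|Y|$, and let the bit tell whether $I$ meets $F(A)$. Identifying the new vertices with $Y$ makes $G_j$ a subgraph of $G$.

In both cases $I\cap A$ passes the test, with score at least $|I\cap A|+|M\setminus M_0|$. Let $X$ be the set kept for this test, let $M'$ be a matching attaining its score, and put $I'=X\cup(I\setminus A)$. We claim that $I'$ is independent and that $M'\cup M_0$ is a matching of $G-I'$.

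For light $A$, the set $I'$ equals $X\cup J$ on $A\cup C$ and agrees with $I$ on $\ol A\cup C$. By \eqref{eq:sep}, it is independent, and $M_0$ avoids it and meets $A\cup C$ only in $U$. The claim follows. For dense $A$, if $X$ meets $F(A)$ then so does $I$, and then $I$ misses $N(A)$. So $I'$ is independent. Since $Y$ avoids both $I$ and the ends of $M_0$, the claim follows again.

Now $|I'|+|M'|+|M_0|\ge|I|+|M|$, so $I'$ is a witness. There are $\Os(3^k)$ tests and $\Os(9^k)$ candidates at each node, and each score is computed in polynomial time by a maximum matching algorithm.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:conclusion}

We have reproved the theorem of S\ae{}ther and Telle using one weighted vertex cover argument to find the decomposition and one exchange argument for each problem. Combining the two parts of Theorem~\ref{thm:main}, on a graph of sm-width $k$ given without a decomposition, {\sc MaxCut} and {\sc Edge Dominating Set} take time $\Os(2^{O(k)})$, {\sc Graph Coloring} takes time $\Os(2^{O(k\log k)})$, and {\sc Hamiltonian Cycle} takes time $\Os(2^{O(k^2)})$. The approximation ratio $9$ is the product of two factors $3$, one from each lemma of Section~\ref{sec:approx}. It would be interesting to know whether either factor can be reduced by an equally short argument.

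\end{document}
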